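\documentclass[]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=20mm,bottom=20mm,right=20mm,left=20mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}\numberwithin{defn}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Prescribed singularities beyond non-positive curvature]{Harmonic maps with prescribed singularities\\ beyond non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an existence theorem for axisymmetric harmonic maps with prescribed singularities which makes no assumption on the sign of the curvature of the target. The targets are those of 4-d gravity coupled to Maxwell fields and massless scalars, with arbitrary Lipschitz couplings. For any number of horizons, and any charges and angular momenta, we obtain a smooth harmonic map which is asymptotic to the model map away from a compact subset of the axis of zero length. This subset is empty when the couplings stay within an explicit distance of a constant. Uniqueness fails already in that case.
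\end{abstract}

\maketitle

\section{Introduction}

Let us first recall the setting. A smooth map $\varphi\colon M\to N$ between Riemannian manifolds is \emph{harmonic} if it is a critical point of $\int|d\varphi|^2$ under compactly supported variations, or equivalently if its tension $\tau(\varphi)$ vanishes. The classical existence theory has two branches. When the sectional curvature satisfies $\kappa_N\leq0$, one obtains smooth solutions, as in the work of Eells-Sampson~\cite{ES}. For a general compact target one minimizes the energy, and by Schoen-Uhlenbeck~\cite{SU} the minimizer is regular outside a small closed set.

In the problem with prescribed singularities one is given a closed set $\Gamma\subset M$ of co-dimension at least $2$, and a \emph{model map} $\varphi_0\colon M\setminus\Gamma\to N$ which may blow up on $\Gamma$, but whose tension is bounded and decays at infinity.

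\begin{defn}
The \emph{exceptional set} $Z$ of a continuous map $\varphi\colon M\setminus\Gamma\to N$ consists of the points of $\Gamma$ in every neighborhood of which $\dist_N(\varphi,\varphi_0)$ is unbounded. The map $\varphi$ is \emph{asymptotic} to $\varphi_0$ if $Z$ is empty and $\dist_N(\varphi,\varphi_0)\to0$ at infinity.
\end{defn}

Weinstein~\cite{W96,W19} proved that \emph{exactly one harmonic map is asymptotic to $\varphi_0$, provided $N$ is simply connected with pinched negative curvature, or is a symmetric space of non-compact type and rank at most $2$.} Kakkat-Khuri-Rainone-Weinstein~\cite{KKRW} have since treated $SL(n+1,\R)/SO(n+1)$ for all $n$. Harmonic maps at bounded distance from a given map have also been constructed for CAT(0) targets~\cite{RS,GZ}. All these results belong to the first branch. They rest on the convexity of the distance function, which supplies the bound on $\dist_N(\varphi,\varphi_0)$ through the maximum principle. In general relativity, however, the sign of $\kappa_N$ depends on the matter model, and it is lost for instance in Einstein-Maxwell-dilaton theory with large coupling. For such models, rotating black holes have been constructed numerically~\cite{HRC,GWWY}, but we know of no general existence theorem.

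This paper develops the second branch in the setting of the 4-d applications, where $M=\R^3$, the set $\Gamma$ lies on the $z$-axis, and the maps are axisymmetric. Theorem~\ref{main} gives a harmonic map for all data, with no curvature hypothesis. It shows that $Z$ has zero length, characterizes its points, and gives an explicit condition under which it is empty. That condition allows any amount of positive curvature.

We minimize a renormalized energy, following Weinstein~\cite{W90,W95}, from whom we also take the use of two Busemann functions. Small energy regularity on the axis goes back to Li-Tian~\cite{LT}; see also~\cite{Ng,HKWX}. Those works concern hyperbolic targets, for which the distance to the model map can be bounded beforehand. Here that bound is the conclusion. It comes from a comparison map which is built on horizontal discs, a conservation law, and a version of the monotonicity formula of~\cite{SU} corrected by a spherical mean.

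\section{Harmonic maps with prescribed singularities}

We start with the targets. Let $(S,g_S)$ be a complete connected Riemannian manifold with bounded curvature and positive injectivity radius. Let $\Omega$ be the standard symplectic form on $\R^{2n}$, and let $Q_\psi$, $\psi\in S$, be a smooth family of inner products on $\R^{2n}$, with norms $|\cdot|_\psi$. Our only assumption on $Q$ is that for some constant $\alpha$, of any size,
\begin{equation}\label{hyp}
\psi\mapsto\log|\zeta|_\psi\ \text{ is $\alpha$-Lipschitz for each }\zeta\neq0,\qquad |\Omega(\zeta,\zeta')|\leq\alpha|\zeta|_\psi|\zeta'|_\psi .
\end{equation}
The target is $N=\R\times S\times\R^{2n}\times\R$, with coordinates $(u,\psi,\zeta,v)$ and metric
\begin{equation}\label{metric}
g_N=du^2+g_S+e^{2u}Q_\psi(d\zeta,d\zeta)+e^{4u}\bigl(dv+\Omega(\zeta,d\zeta)\bigr)^2 .
\end{equation}
Write $\xi=(\zeta,v)$ and $\delta_k\xi=(k\zeta,k^2v)$. The Heisenberg translations $\xi\mapsto(\zeta+\zeta',v+v'-\Omega(\zeta',\zeta))$ and the dilations $(u,\xi)\mapsto(u-\log k,\delta_k\xi)$ are isometries. Together with~\eqref{hyp}, they show that every point is the center of a coordinate ball of fixed radius on which $g_N$ is uniformly equivalent to the Euclidean metric. In particular $N$ is complete. An inner product $Q_0$ is \emph{compatible} with $\Omega$ if it has an orthonormal symplectic basis. If $S$ is a point and $Q=Q_0$ is compatible, then $N$ is the complex hyperbolic space $\H^{n+1}_\C$, with $-4\leq\kappa_N\leq-1$.

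Next we describe the singularities. Let $A=\{\rho=0\}$ be the $z$-axis of $\R^3$. Choose $m\geq1$ disjoint compact intervals of $A$, of lengths $\ell_j>0$. These are the \emph{horizon rods}, and their endpoints are the \emph{poles}. Let $\Gamma$ be $A$ with the interiors of the horizon rods removed, and let $\Gamma_0,\dots,\Gamma_m$ be its components, in increasing order. If $r_j^\pm$ are the distances to the endpoints of the $j$-th rod, then
\[
u_0=-\log\rho+\frac12\sum_j\log\frac{r_j^++r_j^--\ell_j}{r_j^++r_j^-+\ell_j}
\]
is harmonic on $\R^3\setminus\Gamma$.

\begin{defn}
The \emph{data} consist of the horizon rods, points $\xi_0,\dots,\xi_m\in\R^{2n+1}$, and a point $\psi_\infty\in S$. The associated \emph{model map} is $\varphi_0=(u_0,\psi_\infty,\xi^0)$. Here $\xi^0\colon\R^3\to\R^{2n+1}$ is any smooth axisymmetric map which equals $\xi_i$ near $\Gamma_i$, and depends only on the polar angle outside a compact set.
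\end{defn}

\begin{theorem}\label{main}
Assume~\eqref{hyp}. For any data there is a smooth axisymmetric harmonic map $\varphi=(u_0+U,\psi,\xi)\colon\R^3\setminus\Gamma\to N$ with the following properties.
\begin{enumerate}
\item[(i)] $\dist_N(\varphi,\varphi_0)\to0$ at infinity, and the exceptional set $Z$ is compact with $\mathcal H^1(Z)=0$.
\item[(ii)] $U$ is subharmonic on $\R^3$. A point $p\in\Gamma$ lies in $Z$ if and only if the mean of $U$ over $\partial B_r(p)$ tends to $-\infty$ as $r\to0$.
\item[(iii)] Let $Q_0$ be compatible with $\Omega$. If
\begin{equation}\label{near}
\tfrac89\,Q_0\leq Q_\psi\leq\tfrac{10}9\,Q_0
\end{equation}
holds along $\varphi$ in a neighborhood of $p\in\Gamma$, then $p\notin Z$. In particular, if~\eqref{near} holds for all $\psi\in S$, then $\varphi$ is asymptotic to $\varphi_0$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. Constants $C$ may depend on $N$ and on the data. We will use without comment that $A$ has zero capacity, so that it is removable for $H^1$ functions, and for equations $\Div X=g$ with $X\in L^2$ and $g\in L^1$.

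\subsection{The minimizer}

For a map $\varphi=(u_0+U,\psi,\xi)$, put $E=e^u\nabla\zeta$, measured with $Q_\psi$, and $\omega=e^{2u}(\nabla v+\Omega(\zeta,\nabla\zeta))$. Define
\[
\en_0=|\nabla U|^2+|\nabla\psi|^2+|E|^2+|\omega|^2,\qquad \mu=|E|^2+2|\omega|^2,\qquad \mathcal E(\varphi)=\int_{\R^3}\en_0 .
\]
Since $u_0$ is harmonic, $\en_0$ differs from $|d\varphi|^2$ by a null Lagrangian on $\R^3\setminus\Gamma$. When working near $\Gamma_i$ we translate so that $\xi_i=0$, and set
\[
y_1=e^u|\zeta|_\psi,\qquad y_2=e^{2u}|v|,\qquad R=y_1^2+y_1^4+y_2^2 .
\]
Moving first $\zeta$, then $v$, and then $(u,\psi)$, we see that
\begin{equation}\label{dist}
\dist_N\bigl(\varphi,(u_0,\psi_\infty,\xi_i)\bigr)\leq y_1+y_2+|U|+\dist_S(\psi,\psi_\infty).
\end{equation}

Consider a curve in $N$ along which $u=w+V$, for two functions $w$ and $V$. Let $E$ and $\omega$ be formed with the derivative along the curve, and let $\en=V'^2+|\psi'|^2+|E|^2+\omega^2$. By~\eqref{hyp},
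\begin{equation}\label{ode}
|y_1'-w'y_1|\leq|E|+(|V'|+\alpha|\psi'|)\,y_1,\qquad |y_2'-2w'y_2|\leq|\omega|+\alpha y_1|E|+2|V'|\,y_2 .
\end{equation}
Taking $w=0$ shows that $\log(1+\sqrt R)$ is Lipschitz on $N$. If instead $w'\geq\frac12$, then $R'\geq R-C(\sqrt R+R)\sqrt\en$, and hence $(\log(1+R))'\geq\frac{R}{2(1+R)}-C\en$. We apply this with the parameter $-\log\rho$. On a horizontal segment $0<\rho\leq\rho_0$ on which $-\rho\,\partial_\rho w\geq\frac12$ and $\liminf_{\rho\to0}R=0$, it gives the Hardy inequality
\begin{equation}\label{hardy}
\log\bigl(1+R(\rho_0)\bigr)+\int_0^{\rho_0}\frac{R}{1+R}\,\frac{d\rho}\rho\leq C\int_0^{\rho_0}\en\,\rho\,d\rho ,
\end{equation}
where $\en$ now stands for the density $\en_0$ with $V$ in place of $U$.

Embed $N$ isometrically as a closed subset of a Euclidean space~\cite{Mu}. Call an axisymmetric map $\varphi\in H^1_{\rm loc}(\R^3\setminus A;N)$ \emph{admissible} if
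\begin{itemize}
\item $\mathcal E(\varphi)<\infty$, and $U$ and $\dist_S(\psi,\psi_\infty)$ lie in $L^6(\R^3)$;
\item $\rho^{-2}R/(1+R)$ is integrable near each interior point of each $\Gamma_i$.
\end{itemize}
By Fubini's theorem, $\liminf R=0$ at $\Gamma_i$ along almost every horizontal segment, and along almost every meridian semicircle with a given center on $A$. The model map is admissible, since $\en_0(\varphi_0)$ is bounded and is $O(|x|^{-4})$.

Take a minimizing sequence for $\mathcal E$. The Sobolev inequality bounds the two $L^6$ norms. Inequality~\eqref{hardy} with $w=u_0$ bounds the local integrals of $\rho^{-2}R/(1+R)$, and also the integral of $\log(1+R)$ over a fixed open set close to $\Gamma_0$. So each map of the sequence takes values in a fixed compact subset of $N$, on a set of definite measure. By the Poincar\'e inequality, the sequence is bounded in $H^1_{\rm loc}(\R^3\setminus A)$, and a subsequence converges weakly and almost everywhere. The limit is admissible by Fatou's lemma. It is a minimizer, because $\en_0=|d\varphi-du_0\otimes\partial_u|^2$ and $\partial_u$ is a bounded continuous vector field.

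From now on $\varphi$ denotes this minimizer. Varying $U$ gives $\Delta U=\mu\geq0$ weakly on $\R^3$.

Fix $p\in A$ as the origin, and let $d_p$ be half the distance from $p$ to the nearest pole other than $p$. On $B_{d_p}$ we have $u_0=w+h$, where $h$ is harmonic, $|\nabla h|\leq C/d_p$, and, up to reflecting $z$,
\[
w=0\ \ (p\notin\Gamma),\qquad w=-\log\rho\ \ (p\text{ interior to }\Gamma),\qquad w=-\tfrac12\log(|x|-z)\ \ (p\text{ a pole}).
\]
Moreover $|\nabla h|\leq C|p|^{-2}$ when $p$ is far from the horizon rods. We have $w(kx)=w(x)-\lambda\log k$, with $\lambda=0,1,\frac12$ in the three cases. Let $V=u-w=U+h$, let $\en$ be the corresponding density, and put
\[
\Theta(p,r)=\frac1r\int_{B_r(p)}\en .
\]
The difference $\en-\en_0$ is a null Lagrangian. Thus $\varphi$ minimizes $\int\en$ under admissible changes in $B_{d_p}$, and $\Delta V=\mu$. Rescaling the domain, combined with a dilation of $N$, preserves this local problem and $\Theta$.

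\begin{lemma}\label{interior}
The map $\varphi$ is smooth and harmonic off $A$. Let $x$ be a point of the $\rho z$-half-plane at distance $\rho$ from $A$, and let $W$ and $W'$ be the discs of radii $\rho/2$ and $\rho/4$ about $x$. Let $\hat\varphi=(V+w(x),\psi,\xi)$. If $\eta=\int_W\en\,d\rho\,dz$ is small enough, then $\diam\hat\varphi(W')\leq C\sqrt\eta$. The same holds with $u_0,U,\en_0$ in place of $w,V,\en$.
\end{lemma}

\begin{proof}
This is Morrey's argument~\cite{Mo}. Since $|\nabla w|\leq C/\rho$, the density $\en$ is comparable to $|d\hat\varphi|^2$ on $W$, for $\varphi$ and for its competitors. So $\hat\varphi$ minimizes the planar Dirichlet integral up to a constant factor. Let $I(t)$ be this integral over a disc of radius $t$ in $W$, with fixed center. If $tI'(t)$ is below a fixed threshold, the boundary circle is mapped into one of the coordinate balls, and comparison with a cone gives $I\leq CtI'$. Otherwise the same inequality follows from the smallness of $\eta$. The Dirichlet growth theorem now gives H\"older continuity and the estimate. If $\eta$ is not small, we get continuity by using smaller discs. Finally, continuous weakly harmonic maps are smooth.
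\end{proof}

\subsection{Decay of the energy on the axis}

The following two inequalities take the place of the curvature hypothesis.

\begin{lemma}\label{spheres}
Let $p\in\Gamma$. For almost every $r<d_p$ such that $\int_{\partial B_r}\en\leq\Lambda$, we have
\begin{equation}\label{compare}
\int_{B_r}\en\leq\frac r2\int_{\partial B_r}\en+C(\Lambda)\,r\int_{\partial B_r}\mu .
\end{equation}
There is $\Lambda_0>0$ such that, if $\Lambda\leq\Lambda_0$, then also
\begin{equation}\label{flux}
\int_{B_r}\mu\leq\frac{3r}4\int_{\partial B_r}\mu .
\end{equation}
For $p\in A\setminus\Gamma$, \eqref{compare} holds without the last term and without the bound $\Lambda$.
\end{lemma}

\begin{proof}
Let $p\in\Gamma$ and rescale to $r=1$. We first estimate $y_1$ and $y_2$ on the unit sphere. Parametrize a meridian by $s$, where $z=\tanh s$. The area element is $2\pi\,dz=2\pi\sech^2\!s\,ds$, and the tangential energy of a function $g$ is $2\pi\int g'^2ds$. If $\lambda=\frac12$, let $I=\R$, where $e^{2w}=1/(1-z)$. If $\lambda=1$, let $I=[0,\infty)$, where $e^{2w}=1/(1-z^2)$; the other hemisphere is treated in the same way. Write $s_\pm=\max(\pm s,0)$. For $s<s'$ in $I$,
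\[
k(s,s'):=e^{w(s)-w(s')}\leq\min\bigl(1,2e^{s_+-s'_+}\bigr).
\]
Changing variables back to $z$, we find
\begin{equation}\label{HS}
\iint_{s<s'}k^2\sech^2\!s\,ds\,ds'=\int_{-1}^1\log\frac2{1+z}\,\frac{dz}{1-z}=\frac{\pi^2}6\quad\text{or}\quad\int_0^1\frac{dz}{1+z}=\log2 ,
\end{equation}
for $\lambda=\frac12$ and $\lambda=1$ respectively. Both numbers are less than $2$. By the Cauchy-Schwarz inequality,
\[
\int_s^{s'}(|V'|+\alpha|\psi'|)\leq C\sqrt{\Lambda(s'-s)}\leq b+\sigma(s'-s),\qquad\sigma=\min\bigl(\sqrt\Lambda,\tfrac1{16}\bigr),\quad b=C\Lambda/\sigma .
\]
Put $K=k\,e^{b+\sigma(s'-s)}$. Since $\liminf_{s\to\infty}R=0$, integrating~\eqref{ode} from $s=\infty$ gives
\begin{equation}\label{kernel}
y_1(s)\leq\int_s^\infty K\,|E|\,ds',\qquad y_2(s)\leq\int_s^\infty K^2\bigl(|\omega|+\alpha y_1|E|\bigr)\,ds' .
\end{equation}
Let $\|E\|$ and $\|\omega\|$ be the $L^2(I,ds)$ norms of these tangential components; they are at most $\sqrt\Lambda$. The Cauchy-Schwarz inequality yields
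\[
y_1\leq C(\Lambda)\,e^{s_-/4}\|E\|,\qquad y_2\leq C(\Lambda)\,e^{s_-/2}\bigl(\|\omega\|+\|E\|^2\bigr),
\]
where $C(\Lambda)$ stays bounded as $\Lambda\to0$. On $s<0$ we use these bounds and $e^{2w}dz\leq4e^{2s}ds$. On $s\geq0$ we have $e^{2w}dz\leq2\,ds$ and $K\leq C(\Lambda)e^{-(s'-s)/2}$, and we use Young's inequality in~\eqref{kernel}. Together,
\begin{equation}\label{weighted}
\int_I(y_1^2+y_2^2)\,e^{2w}dz\leq C(\Lambda)\bigl(\|E\|^2+\|\omega\|^2\bigr).
\end{equation}
As $\Lambda\to0$, the Hilbert-Schmidt norms of $K$ and $K^2$ converge to those of $k$ and $k^2\leq k$, by dominated convergence. Hence~\eqref{HS} gives, for small $\Lambda$,
\begin{equation}\label{sharp}
\Bigl(\int_Iy_1^2\,dz\Bigr)^{1/2}\leq\sqrt2\,\|E\|,\qquad\Bigl(\int_Iy_2^2\,dz\Bigr)^{1/2}\leq\sqrt2\,\|\omega\|+C\sqrt\Lambda\,\|E\| .
\end{equation}

We now prove~\eqref{compare}. For $x=(\rho,z)\in B_1$, let $x^*=(\sqrt{1-z^2},z)$ be the point of the sphere at the same height. Define a comparison map by
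\[
\tilde V=V(x^*),\qquad\tilde\psi=\psi(x^*),\qquad\tilde\xi=\delta_t\,\xi(x^*),\qquad t=t(x)=e^{2w(x^*)-2w(x)}\leq1 .
\]
Explicitly, $t=\rho^2/(1-z^2)$ if $\lambda=1$, and $t=(|x|-z)/(1-z)$ if $\lambda=\frac12$. This map agrees with $\varphi$ on the sphere, and the bound $\tilde R\leq t\,R(x^*)$ gives the condition on the axis. The horizontal disc at height $z$ has area $\pi(1-z^2)$. Therefore $\int_{B_1}|\nabla\tilde V|^2+|\nabla\tilde\psi|^2$ is exactly one half of the tangential energy of $(V,\psi)$ on the sphere. Let $E_z$ and $\omega_z$ be formed with the $z$-derivative along the meridian. Then
\[
|\tilde E|\leq\sqrt t\,\bigl(|E_z|+y_1|\nabla\log t|\bigr),\qquad|\tilde\omega|\leq t\,\bigl(|\omega_z|+2y_2|\nabla\log t|\bigr),
\]
with $E_z,\omega_z,y_1,y_2$ evaluated at $x^*$. Write $w^*=w(x^*)$. We have $|\partial_zw^*|\leq e^{2w^*}$ and $1-z^2\leq2e^{-2w^*}$. Also $t|\nabla w|^2$ equals $e^{2w^*}$ or $e^{2w^*}/(2|x|)$. Thus the integral of $t|\nabla\log t|^2$ over the disc is at most $Ce^{2w^*}$. Now~\eqref{compare} follows from~\eqref{weighted} and minimality. For $p\notin\Gamma$, the comparison map $\varphi(x^*)$ gives the last assertion of the Lemma.

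To prove~\eqref{flux}, let $T$ be any measurable set of radii for which $\int_{\partial B_r}\en\leq\Lambda_0$, and let $\eta(x)$ be the measure of $T\cap(|x|,\infty)$. By~\eqref{sharp}, $(y_1+y_2)|\nabla\eta|\in L^2$. So replacing $\xi$ by $\delta_{\exp(\epsilon\eta)}\xi$ is an admissible variation. Differentiating at $\epsilon=0$ gives
\[
\int\bigl(\eta\mu+J\cdot\nabla\eta\bigr)=0,\qquad J=e^{2u}\bigl(Q_\psi(\zeta,\nabla\zeta)+2v\,\omega\bigr).
\]
Since $T$ is arbitrary, $\int_{B_r}\mu=\int_{\partial B_r}J_r$ for almost every such radius, where the subscript denotes the radial component. As $|J_r|\leq y_1|E_r|+2y_2|\omega_r|$, the inequalities~\eqref{sharp} bound this flux by $\bigl(1/\sqrt2+C\sqrt{\Lambda_0}\bigr)\,r\int_{\partial B_r}\mu$. This proves~\eqref{flux}, because $1/\sqrt2<3/4$.
\end{proof}

\begin{lemma}\label{decay}
There is $\epsilon>0$ such that if $p\in A$, $r_0\leq d_p$ and $\Theta(p,r_0)\leq\epsilon$, then $\Theta(p,r)\leq C(r/r_0)^{1/7}\Theta(p,r_0)$ for all $r\leq r_0$. If $p\notin\Gamma$, no smallness is needed.
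\end{lemma}

\begin{proof}
For $p\notin\Gamma$, Lemma~\ref{spheres} says that $r^{-2}\int_{B_r}\en$ is non-decreasing. For $p\in\Gamma$, let $L(r)=\int_{B_r}\bigl(\en+8C(\Lambda_0)\mu\bigr)$. If $\int_{\partial B_r}\en\leq\Lambda_0$, then~\eqref{compare} and~\eqref{flux} give $L\leq\frac78rL'$. Otherwise $L'>\Lambda_0$, and the same inequality holds provided $L\leq\frac78\Lambda_0r$. For small $\epsilon$ this last condition holds strictly at $r_0$. As long as it holds, $r^{-8/7}L$ is non-decreasing in $r$, so it persists for all $r\leq r_0$.
\end{proof}

\subsection{The exceptional set}

\begin{lemma}\label{pointwise}
{\rm(a)} Suppose $p\in A$ is not a pole, $r\leq d_p$, and $\Theta=\Theta(p,r)$ is small enough. Then on $B_{r/8}(p)\setminus A$,
\[
\osc V+\diam\psi+\sup\sqrt R\leq C\sqrt\Theta\quad(p\in\Gamma),\qquad\diam\varphi\leq C\sqrt\Theta\quad(p\notin\Gamma).
\]
{\rm(b)} If $p\in\Gamma$ and $\liminf_{r\to0}\Theta(p,r)=0$, then $p\notin Z$.
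\end{lemma}

\begin{proof}
(a) Lemma~\ref{decay} applies at every $p'\in A\cap B_{r/2}(p)$, with $r_0=r/2$. Let $x=(\rho,z)$ with $\rho,|z|\leq r/8$. The disc $W$ about $x$ lies in the ball of radius $2\rho$ about $(0,z)$, so Lemma~\ref{interior} gives
\[
\diam\hat\varphi(W')\leq C\sqrt\Theta\,(\rho/r)^{1/14}.
\]
Join $x$ horizontally to the line $\rho=r/8$ by a chain of such discs with geometrically increasing radii, and then move along that line. Summing gives the bounds on $V$ and $\psi$, and on $\varphi$ itself when $w=0$. If $p\in\Gamma$, averaging~\eqref{hardy} in $z$ produces a point of $W'$ where $R\leq C\Theta$. Now $\log(1+\sqrt R)$ is Lipschitz, and $R(\hat\varphi)$ is comparable to $R(\varphi)$. Hence $R\leq C\Theta$ on all of $W'$.

(b) If $p$ is not a pole, this follows from (a) and~\eqref{dist}. Let $p$ be a pole. By Lemma~\ref{decay}, $\Theta(p,r)=O(r^{1/7})$. For $p'\in A$ in the annulus $\{r\leq|x|\leq2r\}$, the functions $w$ attached to $p$ and $p'$ differ by a function with gradient $O(1/r)$. Therefore
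\[
\Theta(p',\delta r)\leq C\delta^2+C\delta^{-1}\Theta(p,4r).
\]
Fix a small $\delta$. For all small $r$, the meridian section of the annulus is covered by a bounded number of balls to which (a) applies and of discs $W'$ to which Lemma~\ref{interior} applies. Thus $V$ and $\psi$ have bounded oscillation on the annulus. So does $\log(1+\sqrt R)$, which is small near $\Gamma$. Finally, the Poincar\'e inequality and the decay of $\Theta$ show that the averages of $V$ and $\dist_S(\psi,\psi_\infty)$ over these annuli stay bounded as $r\to0$. By~\eqref{dist}, $p\notin Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemmas~\ref{decay} and~\ref{pointwise}, $\varphi$ extends continuously to $A\setminus\Gamma$. It is weakly harmonic there, and so it is smooth on $\R^3\setminus\Gamma$.

Next let $r\to\infty$. For $p'\in A$ in the annulus $\{r\leq|x|\leq2r\}$, we have $\Theta(p',r/4)=O(1/r)$. The covering just used shows that the oscillations of $U$ and $\psi$ on the annulus tend to $0$. The $L^6$ bounds then give $U\to0$ and $\psi\to\psi_\infty$. The same covering shows that the function $R$ attached to $\Gamma_m$ tends to $0$ on the upper half of the annulus, and the one attached to $\Gamma_0$ on the lower half. This is also true of $\varphi_0$. By~\eqref{dist}, $\dist_N(\varphi,\varphi_0)\to0$. In particular the closed set $Z$ is compact.

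Since $\en_0\in L^1$, we have $r^{-1}\int_{B_r(p)}\en_0\to0$ at $\mathcal H^1$-almost every $p$. At such a point $\Theta(p,r)\to0$, and hence $\mathcal H^1(Z)=0$ by Lemma~\ref{pointwise}(b).
\end{proof}

For the remaining parts we need a monotonicity formula. Let $p\in\Gamma$, and write $\bar g(r)$ for the mean of a function $g$ over $\partial B_r$. Let $\en_r$ be the part of $\en$ which involves radial derivatives.

\begin{lemma}\label{mono}
For almost every $r<d_p$,
\[
\frac d{dr}\Bigl(\Theta(p,r)+8\pi\lambda\bar V(r)\Bigr)=\frac2r\int_{\partial B_r}\en_r .
\]
\end{lemma}

\begin{proof}
Compose $(V,\psi,\xi)$ with the inverse of $x\mapsto(1+\epsilon\eta(|x|))x$, leaving $w$ unchanged. Here $\eta$ is smooth, constant near $0$, and supported in $[0,d_p)$. This variation is admissible. After a change of variables, the weight $e^{2w}$ is multiplied by $(1+\epsilon\eta)^{-2\lambda}$. Differentiating in $\epsilon$, we get
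\[
\int\bigl(\eta+|x|\eta'\bigr)\en-2|x|\eta'\en_r-2\lambda\eta\mu=0 .
\]
Let $\eta$ tend to the characteristic function of $[0,r]$, and use $4\pi r^2\bar V'(r)=\int_{B_r}\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We have seen that $\Delta U=\mu\geq0$. If $p\notin Z$, then $|U|\leq\dist_N(\varphi,\varphi_0)$ is bounded near $p$. Conversely, suppose the means of $U$ are bounded below. Then $\bar V(r)$ converges as $r\to0$, and $\mu/|x|$ is integrable near $p$, so that $r^{-1}\int_{B_r}\mu\to0$. By Lemma~\ref{mono}, $\Theta(p,r)$ has a finite limit $\Theta_0$. For each $j$, the average of $\int_{\partial B_t}(\en+j\mu)$ over $0<t<r$ tends to $\Theta_0$ as $r\to0$. Hence there are radii $r_j\to0$, to which Lemma~\ref{spheres} applies, with
\[
\int_{\partial B_{r_j}}(\en+j\mu)\leq\Theta_0+\frac1j .
\]
Inequality~\eqref{compare} with $\Lambda=\Theta_0+1$ gives $\Theta_0\leq\frac12\Theta_0$. So $\Theta_0=0$, and $p\notin Z$ by Lemma~\ref{pointwise}(b).
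\end{proof}

\subsection{Nearly constant couplings}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Rescale so that~\eqref{near} holds on $B_1$ and $d_p\geq2$. By (ii), it suffices to bound $\bar V(r)$ from below.

Regard $\chi=(u,\zeta,v)$ as a map into $\H^{n+1}_\C$, with the metric $g_0$ defined by $Q_0$. Norms on this space, and covariant derivatives $D$, refer to $g_0$. Let $\theta=e^ud\zeta$ and $\theta^*=e^{2u}(dv+\Omega(\zeta,d\zeta))$. Then $g_N=g_S+g_0+P_\psi(\theta,\theta)$, where $P_\psi=Q_\psi-Q_0$ has norm at most $\frac19$ along $\varphi$. The functions $u$ and
\[
F=-u+\tfrac12\log\Bigl(\bigl(1+e^{2u}|\zeta|^2\bigr)^2+4e^{4u}v^2\Bigr)
\]
are the Busemann functions of the two ends of the geodesic $\{\xi=0\}$. Each has a unit gradient, and on its level sets the eigenvalues of its Hessian are $1$ and $2$. Let $Y$ be the gradient of $F$, and let $\beta$ be the angle between $Y$ and $\partial_u$. Put
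\[
H=\Hess F(d\chi,d\chi),\qquad T=H+\Hess u(d\chi,d\chi).
\]
As $\Hess u=|\theta|^2+2(\theta^*)^2$, we have $|\theta(d\chi)|^2\leq T\leq\frac98(H+\mu)$. Moreover,
\begin{equation}\label{angle}
T\geq2|d\chi|^2-|dF(d\chi)|^2-|du(d\chi)|^2\geq\bigl(1-|\cos\beta|\bigr)|d\chi|^2\geq\tfrac12\sin^2\!\beta\,|d\chi|^2 .
\end{equation}
The connection of $g_0$ satisfies
\[
(D_Y\theta)(X)=-du(X)\,\theta(Y)+\theta^*(X)\,\mathsf J\theta(Y)+\theta^*(Y)\,\mathsf J\theta(X),
\]
where $\mathsf J$ is the orthogonal complex structure defined by $\Omega$ and $Q_0$. Thus $|(D_Y\theta)(X)|\leq\sin\beta\,|X|$. We also have $|D_XY|^2\leq2\Hess F(X,X)$. Since $(\mathcal L_Y\theta)(X)=(D_Y\theta)(X)+\theta(D_XY)$, it follows from~\eqref{angle} that
\[
|(\mathcal L_Y\theta)(d\chi)|\leq2\sqrt{2T}.
\]

View $Y$ as a vector field on $N$ with no component along $S$. Because $\varphi$ is harmonic, $\Div g_N(Y,d\varphi)=\frac12(\mathcal L_Yg_N)(d\varphi,d\varphi)$. With $f=F\circ\chi+w$, this reads
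\begin{equation}\label{busemann}
\Div(\nabla f+B)=H+\mathcal R ,
\end{equation}
where $B=P_\psi\bigl(\theta(Y),\theta(d\chi)\bigr)$ and $\mathcal R=P_\psi\bigl((\mathcal L_Y\theta)(d\chi),\theta(d\chi)\bigr)$. The estimates above give
\[
|B|\leq\tfrac19\sin\beta\,\sqrt T,\qquad|\mathcal R|\leq\tfrac{2\sqrt2}9\,T .
\]
Note also that $f\geq-V$.

Equation~\eqref{busemann} holds across the axis. Indeed, the formula for $F$ gives $1+\cos\beta=\partial_u(F+u)\leq CR/(1+R)$, whence
\[
|\nabla f|^2+T\leq C\Bigl(\en+\frac R{1+R}|\nabla w|^2\Bigr).
\]
The right-hand side is integrable on $B_1$ by~\eqref{hardy}. At a pole we use~\eqref{hardy} for $z>0$, where $-\rho\,\partial_\rho w\geq\frac12$, and $|\nabla w|\leq1/|x|$ for $z\leq0$.

For $0<r<1$, write $\langle g\rangle=\frac1{4\pi}\int_{B_1}g/\max(|x|,r)$. Test~\eqref{busemann} and $\Delta V=\mu$ with $\frac1{4\pi}\bigl(1/\max(|x|,r)-1\bigr)$. The second equation gives $-\bar V(r)=\langle\mu\rangle+O(1)$. Using $\bar f\geq-\bar V$ in the first, we obtain
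\begin{equation}\label{green}
\langle H+\mu\rangle\leq C+\langle|\mathcal R|\rangle+\frac1{4\pi}\int_{r<|x|<1}\frac{|B|}{|x|^2},
\end{equation}
with $C$ independent of $r$. To estimate the last term, note that $\lambda/|x|=V_r-u_r$ and $\lambda\geq\frac12$. By~\eqref{angle},
\[
\frac{|B|}{|x|}\leq\frac1{9\lambda}\bigl(|V_r|+\sqrt{2T}\bigr)\sqrt T\leq\frac19\Bigl(2\sqrt2\,T+\frac1{\sqrt2}\Bigl(T+\frac{V_r^2}\lambda\Bigr)\Bigr).
\]
Integrating Lemma~\ref{mono} from $r$ to $1$, and using $\Theta(p,r)\geq0$, gives
\[
\frac1{4\pi}\int_{r<|x|<1}\frac{V_r^2}{|x|}\leq\lambda\langle\mu\rangle+C .
\]
Substituting into~\eqref{green}, we arrive at
\[
\langle H+\mu\rangle\leq C+\frac19\Bigl(\Bigl(4\sqrt2+\frac1{\sqrt2}\Bigr)\langle T\rangle+\frac1{\sqrt2}\langle\mu\rangle\Bigr)\leq C+\frac{5\sqrt2}8\,\langle H+\mu\rangle .
\]
Since $5\sqrt2<8$, the quantity $\langle\mu\rangle$ is bounded independently of $r$, and so is $-\bar V(r)$. This completes the proof of the Theorem.
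\end{proof}

\section{Applications in general relativity}

Consider 4-d gravity coupled to $n$ Maxwell fields and to a scalar field with values in $S$, without potential, where the coefficients of the Maxwell terms depend on the scalar. Its stationary axisymmetric field equations reduce, along the axial Killing field, to the harmonic map equations for the metric~\eqref{metric}, with every $Q_\psi$ compatible with $\Omega$; see~\cite{BMG} for the reduction. Here $e^{-u}$ is the length of the axial Killing field, $\zeta$ collects the electric and magnetic potentials, and $v$ is the twist potential. The jumps from $\xi_{j-1}$ to $\xi_j$ encode the charges and the angular momentum of the $j$-th black hole.

The lapse is $\rho e^u$. So Theorem~\ref{main}(ii) says that an interior point of $\Gamma$ is exceptional precisely when the lapse vanishes there, in the sense of spherical means of its logarithm. By (iii), $p\notin Z$ whenever the scalar field extends continuously to $p$.

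As in~\cite{W19}, the smooth extension of the spacetime metric across the axis and the absence of conical singularities are separate questions, which we do not address. For several black holes in vacuum, conical singularities are now known to be unavoidable~\cite{HKWX2}.

\subsection{Dilaton black holes}

Einstein-Maxwell-dilaton theory with coupling $a$ is the case $S=\R$, $n=1$, and
\[
Q_\psi=e^{-2a\psi}(d\zeta^1)^2+e^{2a\psi}(d\zeta^2)^2 .
\]
Yazadjiev~\cite{Ya} showed that $\kappa_N\leq0$ for $a^2\leq3$, and deduced a uniqueness theorem. On the other hand, the plane spanned by the two directions in the kernel of $\theta^*$ and tangent to $\{u,\psi=\text{const}\}$ has curvature $a^2-4$, which is positive for $a>2$. Condition~\eqref{hyp} holds for every $a$. Parts (i) and (ii) of Theorem~\ref{main} therefore solve the reduced equations for all couplings and all data, with the prescribed behavior on the axis outside a compact set of zero length.

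\subsection{Scalarized black holes}

Now take $S=\R$, $n=1$, $\psi_\infty=0$, and
\[
Q_\psi=\gamma(\psi)(d\zeta^1)^2+\gamma(\psi)^{-1}(d\zeta^2)^2,
\]
where $\gamma$ is smooth and even, $\gamma(0)=1$, $\gamma'$ is bounded, and $\frac9{10}\leq\gamma\leq\frac{10}9$. Then~\eqref{near} holds, while $\gamma''(0)$ is unrestricted. The set $\{\psi=0\}$ is a totally geodesic copy of $\H^2_\C$. Hence the Einstein-Maxwell solution $\varphi_1$ with the given data is harmonic into $N$. In models with couplings of this general kind, rotating black holes with a non-trivial scalar have been found numerically~\cite{GWWY}.

\begin{corollary}\label{three}
Suppose that $|\nabla\zeta^1|\not\equiv|\nabla\zeta^2|$ for $\varphi_1$. There is a constant $c\neq0$, depending only on the data, such that if $\gamma''(0)/c>1$, then at least three distinct harmonic maps are asymptotic to $\varphi_0$.
\end{corollary}

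\begin{proof}
Let $q=e^{2u}\bigl(|\nabla\zeta^1|^2-|\nabla\zeta^2|^2\bigr)$, computed for $\varphi_1$. Choose an axisymmetric test function $\eta$, supported off the axis, with $\int q\eta^2\neq0$, and put $c=-2\int|\nabla\eta|^2\big/\int q\eta^2$. Replacing $\psi=0$ by $\psi=\epsilon\eta$ changes the energy by
\[
\epsilon^2\Bigl(1-\frac{\gamma''(0)}c\Bigr)\int|\nabla\eta|^2+O(\epsilon^3),
\]
so $\varphi_1$ is not a minimizer. By Theorem~\ref{main}(iii), the minimizer $\varphi$ is asymptotic to $\varphi_0$. If its scalar component vanished identically, then Weinstein's uniqueness theorem for $\H^2_\C$ would give $\varphi=\varphi_1$. Thus $\varphi_1$, $\varphi$, and the image of $\varphi$ under $\psi\mapsto-\psi$ are distinct.
\end{proof}

The hypothesis holds for every non-degenerate Kerr-Newman black hole with non-zero, purely electric charge, whatever its angular momentum, since far away one field is a monopole and the other at most a dipole. The Corollary shows that the uniqueness half of the theorem in~\cite{W19} cannot be extended to our targets, even under~\eqref{near}.

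\section{Conclusion}

We have shown that, for the axisymmetric problem of 4-d gravity, harmonic maps with prescribed singularities exist without any sign condition on the curvature of the target. In general they are asymptotic to the model map off a compact set of zero length, and under~\eqref{near} they are asymptotic to it everywhere.

We do not know whether $Z$ can be non-empty for a minimizer, in particular for dilaton black holes with large coupling, and we do not claim that the constants in~\eqref{near} are optimal. Our proof also uses axisymmetry in an essential way. It does not cover the general domains allowed in~\cite{W19}, or the rod structures with corners which arise in higher dimensions.

\end{document}
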